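# Sharp Löwenheim–Skolem theorems for accessible categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lieberman, Rosický and Vasey proved, assuming the eventual singular cardinal hypothesis (ESCH), that a large accessible category has objects of all internal sizes of high enough cofinality. We find the optimal form of this theorem. If the category has μ-directed colimits, then every large size of cofinality at least μ occurs. The bound μ cannot be lowered, and the theorem is equivalent to ESCH. In particular, we give a ZFC example of a large accessible category that is not LS-accessible, answering a question of Beke and Rosický. We also prove in ZFC that every large ℵ₁-accessible category with directed colimits is LS-accessible, and we remove the retracts from the filtration theorem of Lieberman, Rosický and Vasey.

## 1. Introduction

We work in ZFC and use the terminology of [AR]. A category is *large* if it has a proper class of non-isomorphic objects.

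An object is *smaller than λ* if it is ρ-presentable for some regular ρ ≤ λ. It has *(internal) size λ* if its presentability rank is λ⁺, that is, if it is λ⁺-presentable and not smaller than λ.

An accessible category is *LS-accessible* if it has objects of all sufficiently large sizes, and *weakly LS-accessible* if it has objects of all sufficiently large regular sizes. It is *well accessible* if it is ρ-accessible for all sufficiently large regular ρ.

A cardinal λ is *θ-closed* if $\kappa^{<\theta}<\lambda$ for all κ < λ. ESCH says that $\lambda^{\mathrm{cf}\,\lambda}=2^{\mathrm{cf}\,\lambda}+\lambda^+$ for all sufficiently large λ.

### Previous results

Beke and Rosický [BR, Remark 4.13 and the paragraph following it] asked whether every large accessible category is LS-accessible, and whether this holds at least when the category has directed colimits. To my knowledge, the best previous results are the following.

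* A large accessible category is LS-accessible if it has products, or coproducts, or directed colimits preserved by a faithful functor to sets [BR, 4.7, 4.12]. The same holds if it has directed colimits and all its morphisms are monomorphisms [LR, 2.7]. For general directed colimits, the preprint [E] assumes SCH and categoricity.
* A large μ-accessible category has objects of all sufficiently large regular sizes $\lambda=\lambda^{<\mu}$. For some unspecified μ′, it also has objects of all sufficiently large μ′-closed sizes of cofinality at least μ′ [LRV2, 7.12].
* Under ESCH, every large accessible category has objects of all sizes of high enough cofinality [LRV2, 7.13]. It is LS-accessible if it is moreover well accessible and all its morphisms are monomorphisms [LRV2, 6.12]. That paper leaves open whether these conclusions hold in ZFC.
* In an accessible category with directed colimits, every sufficiently large object is a *retract* of the colimit of a chain of smaller objects [LRV2, 8.9].

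### New results

For regular μ, put
$$S_\mu=\{\lambda\ge\mu : ([\lambda]^{<\mu},\subseteq)\text{ has a cofinal subset of cardinality at most }\lambda\}.$$
Every infinite cardinal is in $S_{\aleph_0}$. For $\lambda\ge 2^{<\mu}$, we have $\lambda\in S_\mu$ if and only if $\lambda^{<\mu}=\lambda$.

For a θ-accessible category $\mathcal K$, let $\mathcal A$ be a small full subcategory of representatives of the θ-presentable objects, and put $\nu=\theta+|\mathrm{Mor}\,\mathcal A|$.

**Theorem A.** *Let $\mathcal K$ be θ-accessible. Let λ ≥ θ be either regular, or θ-closed and greater than ν. Suppose $\mathcal K$ is λ⁺-accessible; this holds whenever $\mathcal K$ has μ-directed colimits and $\lambda\in S_\mu$ for some regular μ ≤ θ.*

*If M is not smaller than λ, then every morphism from a λ⁺-presentable object to M factors through an object of size exactly λ. In particular, if $\mathcal K$ is large, it has an object of size λ.*

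**Theorem B.** *For every regular μ there is a large μ-accessible category $\mathcal P_\mu$, all of whose morphisms are monomorphisms, that has an object of size λ ≥ μ if and only if $\lambda\in S_\mu$. It has no object of size λ when cf λ < μ ≤ λ. In particular, $\mathcal P_{\aleph_1}$ is not LS-accessible.*

Thus, for regular μ ≤ λ, every large μ-accessible category has an object of size λ if and only if $\lambda\in S_\mu$. The two theorems also give the optimal form of [LRV2, 7.13].

**Theorem C.** *The following are equivalent.*

1. *ESCH.*
2. *For every regular μ, every large accessible category with μ-directed colimits has objects of all sufficiently large sizes of cofinality at least μ.*
3. *Every large accessible category has objects of all sizes of high enough cofinality.*
4. *Every large accessible category is weakly LS-accessible.*

*Moreover, under ESCH every large well accessible category is LS-accessible. This includes every large accessible category with directed colimits.*

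ESCH follows from GCH and fails in the Foreman–Woodin model [FW]. So, relative to large cardinals, the conclusion of [LRV2, 7.13] is independent of ZFC. With directed colimits, much more is provable outright.

**Theorem D.** *Let $\mathcal K$ be a large θ-accessible category with directed colimits.*

1. *$\mathcal K$ has objects of every regular size λ ≥ θ.*
2. *If θ = ℵ₁, then $\mathcal K$ has objects of every size $\lambda>\nu^{\aleph_0}$.*
3. *If there is a Ramsey cardinal above ν, then $\mathcal K$ has objects of every size λ ≥ θ.*

**Theorem E.** *In a θ-accessible category with directed colimits, every object of size λ > θ is the colimit of a smooth chain, of length cf λ, of objects smaller than λ.*

Proposition 4.1 also answers negatively the question of eventual categoricity in internal size for μ-abstract elementary classes [LRV1, Question 1.2].

## 2. Preliminaries

We use the following standard facts [AR, Chapters 1 and 2].

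* The ρ-presentable objects are closed under retracts and under existing colimits of diagrams with fewer than ρ morphisms.
* In a θ-accessible category, every M is the colimit of the canonical diagram of all morphisms A → M with $A\in\mathcal A$.
* An accessible category is ρ-accessible for arbitrarily large regular ρ. For each ρ it has only a set of ρ-presentable objects up to isomorphism.

For a directed diagram D, we write $d_{ij}:D_i\to D_j$ for its morphisms and $d_i$ for the colimit cocone.

**Lemma 2.1.** *If $\lambda\in S_\mu$, every subset of cardinality at most λ of a μ-directed poset lies in a μ-directed subset of cardinality at most λ.*

*Proof.* Build a continuous increasing sequence $(J_\alpha)_{\alpha<\mu}$, starting with the given subset. To obtain $J_{\alpha+1}$, take a cofinal family in $[J_\alpha]^{<\mu}$ of cardinality at most λ and add an upper bound for each member. The union is μ-directed because μ is regular. ∎

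**Lemma 2.2.** *Let $\mathcal K$ be θ-accessible with μ-directed colimits, where μ ≤ θ ≤ λ and $\lambda\in S_\mu$. Then $\mathcal K$ is λ⁺-accessible. Every λ⁺-presentable object is a retract of the colimit of a μ-directed diagram $J\to\mathcal A$ with |J| ≤ λ.*

*Proof.* This is the argument of [MP, 2.3.10]. Write M as the colimit of a θ-directed diagram $D:I\to\mathcal A$. By Lemma 2.1, the μ-directed sets J ⊆ I with |J| ≤ λ form a λ⁺-directed family covering I. So M is the λ⁺-directed colimit of the λ⁺-presentable objects colim D|J. If M is λ⁺-presentable, its identity factors through one of them. ∎

Put $\|M\|=\sum_{A\in\mathcal A}|\mathcal K(A,M)|$.

**Lemma 2.3.** *Let $\mathcal K$ be θ-accessible and $\kappa=\kappa^{<\theta}\ge\nu$. Then M is κ⁺-presentable if and only if $\|M\|\le\kappa$.*

*Proof.* If $\|M\|\le\kappa$, the canonical diagram of M has at most κ morphisms, so M is κ⁺-presentable. Conversely, by Lemma 2.2 with μ = θ, a κ⁺-presentable M is a retract of the colimit N of a θ-directed diagram in $\mathcal A$ of cardinality at most κ. Each $\mathcal K(A,-)$ preserves this colimit. Hence $\|M\|\le\|N\|\le\kappa\cdot\nu=\kappa$. ∎

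## 3. Proof of Theorem A

The sufficient condition for λ⁺-accessibility is Lemma 2.2.

Write M as the colimit of a λ⁺-directed diagram $D:I\to\mathcal K$ of λ⁺-presentable objects. The given morphism factors through one of them. By restricting to the indices above that one, we may assume that it factors through every $d_i$.

**Singular λ.** Here λ is θ-closed and greater than ν. So the cardinals κ with $\nu\le\kappa=\kappa^{<\theta}<\lambda$ are cofinal in λ. By Lemma 2.3, an object N is smaller than λ if and only if $\|N\|<\lambda$.

Thus there are λ distinct morphisms from objects of $\mathcal A$ to M. They all factor through a single $d_i$. Then $\|D_i\|\ge\lambda$, so $D_i$ has size λ.

**Regular λ.** For a nondecreasing sequence $(i_\alpha)_{\alpha<\lambda}$ in I, let $c_\alpha:D_{i_\alpha}\to C$ be a colimit cocone, which exists because λ ≥ θ. Let c : C → M be the induced morphism. The object C is λ⁺-presentable.

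If some such C, or some $D_i$, is not λ-presentable, we are done. So suppose that all of them are λ-presentable. Then for each such sequence there are
$$\beta<\lambda\quad\text{and}\quad s:C\to D_{i_\beta}\quad\text{with}\quad c_\beta s=\mathrm{id}_C. \tag{1}$$
We show that M is λ-presentable, which is a contradiction. Claim 1 adapts the proper-chain argument of [LRV1, 3.12]. Claim 2 replaces the monomorphism hypothesis used there.

*Claim 1. There is i ∈ I such that every $d_k$ factors through $d_i$.*

Otherwise we can build a nondecreasing sequence such that $d_{i_{\alpha+1}}$ never factors through $d_{i_\alpha}$, taking upper bounds at limit stages. But (1) gives
$$d_{i_{\beta+1}}=c\,c_{\beta+1}=c\,c_\beta\, s\,c_{\beta+1}=d_{i_\beta}\,s\,c_{\beta+1},$$
a contradiction. Fix i as in Claim 1.

*Claim 2. There is j ≥ i such that, for all λ⁺-presentable B and all $u,v:B\to D_i$, if $d_iu=d_iv$ then $d_{ij}u=d_{ij}v$.*

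Any such pair with $d_iu=d_iv$ is equalized by some $d_{ik}$. So if the claim fails, we can build a nondecreasing sequence with $i_0=i$, together with pairs $u_\alpha,v_\alpha$ that are equalized by $d_{i,i_{\alpha+1}}$ but not by $d_{i,i_\alpha}$.

Take β and s as in (1). The morphisms $sc_0$ and $d_{i,i_\beta}$ have the same composite with $c_\beta$. Since $D_i$ is λ-presentable, there is γ ≥ β with
$$d_{i,i_\gamma}=d_{i_\beta,i_\gamma}\,s\,c_0.$$
Now $c_0=c_{\gamma+1}d_{i,i_{\gamma+1}}$ equalizes $u_\gamma$ and $v_\gamma$. Hence so does $d_{i,i_\gamma}$, a contradiction. This proves Claim 2.

For each k ∈ I choose $g_k:D_k\to D_i$ with $d_ig_k=d_k$. For k ≤ l, the pair $g_k,\ g_ld_{kl}$ is equalized by $d_i$, hence by $d_{ij}$. So $(d_{ij}g_k)_{k\in I}$ is a cocone and induces $r:M\to D_j$. We have $d_jrd_k=d_k$ for every k, so $d_jr=\mathrm{id}_M$. Thus M is a retract of the λ-presentable object $D_j$, the desired contradiction.

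Finally, a large accessible category has objects that are not smaller than λ. ∎

Taking μ = ℵ₀ gives Theorem D(1).

## 4. Sharpness

### Proof of Theorem B

We modify the category of μ-directed posets used in [MP, §2.3] to study accessibility indices.

The objects of $\mathcal P_\mu$ are the μ-directed posets in which every principal down-set ↓p has cardinality less than μ. The morphisms are the order embeddings whose image is a down-set. They are injective, hence monomorphisms.

The μ-directed colimits exist and are computed as unions. It follows that, for regular ρ ≥ μ, an object of cardinality less than ρ is ρ-presentable. Every object is the μ-directed union of its principal down-sets, and these are objects. So $\mathcal P_\mu$ is μ-accessible.

*Adding upper bounds freely.* Let P be any poset whose principal down-sets have cardinality less than μ. Put $Q_0=P$. Obtain $Q_{\alpha+1}$ from $Q_\alpha$ by adding, for each down-set $W\subseteq Q_\alpha$ with |W| < μ, a new element $q_{\alpha,W}$ whose strict predecessors are exactly the members of W. Take unions at limits, and let $Q=Q_\mu$.

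By regularity, any subset of Q of cardinality less than μ generates a down-set of cardinality less than μ, contained in some $Q_\alpha$ with α < μ. Thus Q is an object of $\mathcal P_\mu$, and P is a down-set in Q.

*Size equals cardinality.* Let P be an object, and let ρ be regular with μ ≤ ρ ≤ |P|. For each down-set Z ⊆ P with |Z| < ρ, put
$$Q^Z=\{q\in Q:\ {\downarrow}q\cap P\subseteq Z\}.$$
This is a down-set of Q. It is μ-directed, because $W\subseteq Q^Z$ implies $q_{\alpha,W}\in Q^Z$. The objects $Q^Z$ form a ρ-directed family with union Q.

Since $Q^Z\cap P=Z\ne P$, the inclusion P → Q factors through none of them. So P is not ρ-presentable. Consequently, an object of cardinality λ ≥ μ has size exactly λ, and all other objects are μ-presentable.

*The possible cardinalities.* If P is an object of cardinality λ ≥ μ, its principal down-sets are cofinal in $[P]^{<\mu}$. So $\lambda\in S_\mu$.

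Conversely, let $\lambda\in S_\mu$ and form Q from an antichain of cardinality λ. By Lemma 2.1, the antichain lies in a μ-directed subset of Q of cardinality λ. The down-set generated by this subset is an object of cardinality λ. Since $S_\mu$ is a proper class, $\mathcal P_\mu$ is large.

Finally, suppose cf λ < μ ≤ λ, so that μ < λ. Any family of λ members of $[\lambda]^{<\mu}$ splits into cf λ subfamilies of cardinality less than λ. Choose a point of λ outside the union of each subfamily. No member of the family contains all the chosen points. Hence $\lambda\notin S_\mu$. ∎

### Proof of Theorem C

(1) ⇒ (2). Choose a regular θ ≥ μ such that $\mathcal K$ is θ-accessible. ESCH implies that $\kappa^{<\theta}\le\kappa^+$ for all sufficiently large κ [LRV2, Fact 2.3]. So every sufficiently large singular cardinal is θ-closed. Also, every sufficiently large λ with cf λ ≥ μ satisfies
$$\lambda^{<\mu}=\lambda\cdot\sup_{\kappa<\lambda}\kappa^{<\mu}=\lambda.$$
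Theorem A now gives (2).

It also gives the "moreover" statement, since a well accessible category is λ⁺-accessible for all sufficiently large λ. Accessible categories with directed colimits are well accessible by [BR, 4.1].

(2) ⇒ (3) ⇒ (4) is immediate.

(4) ⇒ (1). Apply (4) to $\mathcal P_{\aleph_1}$. All sufficiently large regular λ then satisfy $\lambda^{\aleph_0}=\lambda$. So there is an infinite $\kappa_0$ with $\kappa^{\aleph_0}\le\kappa^+$ for all $\kappa\ge\kappa_0$.

The rest is standard. We use Silver's theorem in the following form [J, Lemma 8.14]. Suppose κ is singular of uncountable cofinality, $\delta^{\mathrm{cf}\,\kappa}<\kappa$ for all δ < κ, and $\delta^{\mathrm{cf}\,\delta}=\delta^+$ for a stationary set of cardinals δ < κ. Then $\kappa^{\mathrm{cf}\,\kappa}=\kappa^+$.

Fix an infinite σ. We prove $\kappa^\sigma\le\kappa^+$ by induction on $\kappa\ge\kappa_0^\sigma$. If $\kappa=\kappa_0^\sigma$ or cf κ > σ, then $\kappa^\sigma=\kappa$. Otherwise κ is singular and $\delta^\sigma<\kappa$ for all δ < κ, so $\kappa^\sigma=\kappa^{\mathrm{cf}\,\kappa}$. If cf κ = ω, this is κ⁺ by the choice of $\kappa_0$. If cf κ > ω, it is κ⁺ by Silver's theorem, applied to the cardinals of cofinality ω between $\kappa_0$ and κ.

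Now let $\lambda\ge2^{\kappa_0}$ and σ = cf λ. If $2^\sigma\ge\lambda$, then $\lambda^\sigma=2^\sigma$. Otherwise $\lambda\ge\kappa_0^\sigma$, and $\lambda^\sigma=\lambda^+$. In both cases $\lambda^\sigma=2^\sigma+\lambda^+$. ∎

### Categoricity

An accessible category whose morphisms are monomorphisms is equivalent to a μ-abstract elementary class for some μ [BGLRV, §4]. Question 1.2 of [LRV1] asks whether such a class, if categorical in one sufficiently large internal size, must be categorical in all sufficiently large internal sizes. The answer is no, even if sizes with no objects are disregarded.

**Proposition 4.1.** *There is an accessible category, all of whose morphisms are monomorphisms, with exactly one object of size $(2^\delta)^+$, up to isomorphism, for each infinite δ. Whenever cf κ = ω, it has no object of size κ and at least two non-isomorphic objects of size $\kappa^{\aleph_0}$.*

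*Proof.* An object is an infinite $\mathbb F_2$-vector space V together with a V-torsor $Y_t$ for each $t\in V^\omega$. A morphism is an injective linear map φ : V → V′ together with φ-equivariant maps $Y_t\to Y'_{\varphi\circ t}$.

Let F(V) be the object with every $Y_t=V$. Every object is isomorphic to some F(V), and F(V) ≅ F(V′) if and only if |V| = |V′|. The underlying set $V\sqcup\bigsqcup_tY_t$ has cardinality $|V|^{\aleph_0}$.

Morphisms are injective, and ℵ₁-directed colimits are unions. So F(V) is $(|V|^{\aleph_0})^+$-presentable. It is the $(2^{\aleph_0})^+$-directed union of the F(U), for infinite subspaces U with $|U|\le2^{\aleph_0}$. Thus the category is accessible.

Let ρ be regular with $\aleph_1\le\rho\le|V|^{\aleph_0}$. For $Z\subseteq V^\omega$, put $V_Z=V\oplus\bigoplus_{t\in Z}\mathbb F_2e_t$. Then $F(V_{V^\omega})$ is the ρ-directed union of the $F(V_Z)$ with |Z| < ρ. Define $F(V)\to F(V_{V^\omega})$ by the inclusion on V and by $y\mapsto y+e_t$ on $Y_t$. This morphism factors through none of these $F(V_Z)$.

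So F(V) has size $|V|^{\aleph_0}$. The isomorphism classes of size λ therefore correspond to the infinite cardinals τ with $\tau^{\aleph_0}=\lambda$. For $\lambda=(2^\delta)^+$, the only such τ is λ. If cf κ = ω, there is none for λ = κ, by König's theorem. For $\lambda=\kappa^{\aleph_0}>\kappa$, both κ and λ qualify. ∎

## 5. Directed colimits without SCH

We prove Theorem D(2) and D(3). Throughout this section, $\mathcal K$ is large and θ-accessible and has directed colimits.

Directed colimits may identify elements, so an Ehrenfeucht–Mostowski construction may collapse; see [BR, 4.14]. For θ = ℵ₁ we prove a dichotomy. Either the collapse can be avoided, or $\mathcal K$ carries well-founded trees of arbitrarily large rank, and these ranks detect size.

### 5.1. Ehrenfeucht–Mostowski functors

This construction follows [MP, 3.4.1], and Lemma 5.1 follows the idea of [BR, 4.4].

By Lemma 2.3 and largeness, there is $A\in\mathcal A$ for which the cardinals $|\mathcal K(A,X)|$ are unbounded. Fix such an A. A *configuration* on a cardinal χ consists of:

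* a diagram $(B_s,b_{rs})$ in $\mathcal A$, indexed by the finite subsets r ⊆ s of χ;
* a cocone $b_s:B_s\to X$;
* morphisms $u_\xi:A\to B_{\{\xi\}}$, for ξ < χ, such that the morphisms $a_\xi=b_{\{\xi\}}u_\xi$ are pairwise distinct.

Configurations exist on every χ. To get one, take χ distinct morphisms $a_\xi:A\to X$ and write X as a θ-directed colimit of objects $D_i$ of $\mathcal A$. By recursion on |s|, choose indices i(s), monotone in s, such that $a_\xi$ factors through $D_{i(\{\xi\})}$.

The *pattern* of an n-element set s ⊆ χ is the restriction of B to the subsets of s, regarded as a functor $\mathcal P(n)\to\mathcal A$ via the increasing enumeration of s. When s = {ξ}, the pattern also includes $u_\xi$. There are at most ν patterns.

Call a sequence $(\gamma_n)_{n<\omega}$ of patterns *coherent* if, for each n, some configuration contains an n-element set all of whose subsets r have pattern $\gamma_{|r|}$.

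Given a coherent sequence, let $E_n$ be the value of $\gamma_n$ at the full set n. To an order embedding h : m → n, assign the value of $\gamma_n$ at the inclusion ran h ⊆ n. By coherence, this is a morphism $E_m\to E_n$ and the assignment is functorial. For a linear order L, put
$$E(L)=\operatorname*{colim}_{s\in[L]^{<\omega}}E_{|s|}.$$
Then E is a functor on linear orders and order embeddings, and it takes directed unions to colimits. The morphism $A\to E_1$ recorded in $\gamma_1$ gives morphisms $e_\xi:A\to E(L)$ for ξ ∈ L. They satisfy $E(f)e_\xi=e_{f(\xi)}$.

Call E *separating* if $e_\xi\ne e_\eta$ whenever ξ ≠ η in a well-order L.

**Lemma 5.1.** *If E is separating, then E(λ) has size λ for every λ ≥ θ.*

*Proof.* The object E(λ) is λ⁺-presentable by its definition. Suppose it is ρ-presentable for a regular ρ ≤ λ. Then E(Z) → E(λ) is a split epimorphism for some $Z\in[\lambda]^{<\rho}$.

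Choose ξ ∈ λ∖Z, and let L be λ with the point ξ doubled. The two evident embeddings f, g : λ → L agree on Z. Hence E(f) = E(g), so $e_{f(\xi)}=e_{g(\xi)}$, a contradiction. ∎

**Proof of Theorem D(3).** Take a configuration on a Ramsey cardinal χ > ν. Since $\chi\to(\chi)^{<\omega}_\nu$, there is H ⊆ χ of cardinality χ whose n-element subsets all have the same pattern $\gamma_n$, for each n. Let E be the resulting functor.

Suppose $e_\xi=e_\eta$ in E(L), where L is a well-order. Since A is θ⁺-presentable, we may assume |L| ≤ θ, and then that L ⊆ H. The cocone $(b_s)$ induces a morphism E(L) → X sending $e_\xi$ to $a_\xi$ and $e_\eta$ to $a_\eta$. So ξ = η. Thus E is separating, and Lemma 5.1 applies. ∎

### 5.2. A boundedness lemma

For the rest of this section, θ = ℵ₁. A *chain* means a diagram
$$C=(C_0\xrightarrow{c_0}C_1\xrightarrow{c_1}\cdots)$$
in $\mathcal A$. Its colimit is ℵ₁-presentable. For each chain, fix a colimit cocone with vertex $C_\infty\in\mathcal A$. Write $C^{(n)}$ for the tail of C beginning at $C_n$.

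For $x:C_0\to M$, let T(C,x) be the tree of finite sequences $(x_0,\dots,x_n)$ with
$$x_k:C_k\to M,\qquad x_0=x,\qquad x_{k+1}c_k=x_k.$$
It has an infinite branch if and only if x factors through $C_0\to C_\infty$. In that case put $\mathrm{rk}_C(x)=\infty$. Otherwise let $\mathrm{rk}_C(x)$ be the ordinal rank of the root. The following are immediate.

* **(R1)** $\mathrm{rk}_C(x)\le\mathrm{rk}_C(fx)$ for every f : M → N.
* **(R2)** If $\mathrm{rk}_C(x)<\infty$ and $yc_0=x$, then $\mathrm{rk}_{C^{(1)}}(y)<\mathrm{rk}_C(x)$.

The next proof adapts the proof of the Kunen–Martin theorem [Mos, 2G.2].

**Lemma 5.2.** *Let $\kappa\ge\nu^{\aleph_0}$, let M be κ⁺-presentable, and let $x:C_0\to M$. If $\mathrm{rk}_C(x)<\infty$, then $\mathrm{rk}_C(x)<\kappa^+$.*

*Proof.* By (R1), composing with a split monomorphism does not change the rank. So by Lemma 2.2 we may assume that M is the colimit of a directed diagram $D:J\to\mathcal A$ with |J| ≤ κ.

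Order the nondecreasing maps t : ω → J pointwise. Put $M_t=(D\circ t)_\infty$. There are canonical morphisms $m_t:M_t\to M$ and, for t ≤ t′, $m_{tt'}:M_t\to M_{t'}$, with $m_{t'}m_{tt'}=m_t$. The object $M_t$ depends only on the chain D∘t. The morphism $m_{tt'}$ depends only on the natural transformation D∘t → D∘t′.

The object M is the ℵ₁-directed colimit of the objects colim D|S, for countable directed S ⊆ J. Each such S has a cofinal nondecreasing ω-sequence, which can be chosen above any given t with range in S. This has two consequences. First, $x=m_{t^0}g^0$ for some $t^0$ and some $g^0:C_0\to M_{t^0}$; fix these. Second, since $C_n$ and $C_{n+1}$ are ℵ₁-presentable:

> (∗) If $g:C_n\to M_t$ and $y:C_{n+1}\to M$ satisfy $yc_n=m_tg$, then there are t′ ≥ t and $g':C_{n+1}\to M_{t'}$ with $m_{t'}g'=y$ and $g'c_n=m_{tt'}g$.

Let W be the tree of sequences $w=((t^0,g^0),\dots,(t^n,g^n))$, beginning with the fixed pair, such that
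$$t^k\le t^{k+1},\qquad g^k:C_k\to M_{t^k},\qquad g^{k+1}c_k=m_{t^kt^{k+1}}\,g^k.$$
The map $w\mapsto(m_{t^k}g^k)_{k\le n}$ sends W into T(C,x), so W is well-founded. By (∗), every immediate successor of the image of w is the image of an immediate successor of w. Hence W has rank at least $\mathrm{rk}_C(x)$.

For w as above, let π(w) record:

* the morphisms $g^k$, for k ≤ n;
* the chains $D\circ t^k$, for k ≤ n, and the natural transformations $D\circ t^k\to D\circ t^{k+1}$, for k < n;
* the finite array $(t^k(i))_{k,i\le n}$ of elements of J.

The first two items consist of countably many morphisms of $\mathcal A$. So π takes at most $\nu^{\aleph_0}\cdot\kappa=\kappa$ values. The value π(w) determines the length of w and the values of π on the initial segments of w. Thus π[W] is a tree, and π preserves strict extension.

We claim that π[W] is well-founded. Suppose $\pi(w_0),\pi(w_1),\dots$ is an infinite branch, where $w_n$ has n+1 entries. The recorded morphisms form a single sequence $(g^k)_{k<\omega}$. The finite arrays cohere to an array $(v^k(i))_{k,i<\omega}$ that is nondecreasing in both indices, with $v^0=t^0$.

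The chain $D\circ v^k$ and the transformation $D\circ v^k\to D\circ v^{k+1}$ are the recorded ones. Indeed, each of their components involves only two entries of the array, and these agree with the entries of $w_n$ for all large n. Therefore $g^k$ has codomain $M_{v^k}$, and $g^{k+1}c_k=m_{v^kv^{k+1}}g^k$. So $(v^k,g^k)_{k<\omega}$ is an infinite branch of W, a contradiction.

A well-founded tree of cardinality at most κ has rank less than κ⁺. Hence
$$\mathrm{rk}_C(x)\le\operatorname{rank}W\le\operatorname{rank}\pi[W]<\kappa^+.\qquad∎$$

### 5.3. Proof of Theorem D(2)

Consider the values $\mathrm{rk}_C(x)$ other than ∞, as C ranges over all chains and x over all morphisms with domain $C_0$.

**Case 1: these ordinals are unbounded.** Regular sizes are covered by D(1), so let $\lambda>\nu^{\aleph_0}$ be singular. Choose C and $x:C_0\to X$ with $\lambda\le\mathrm{rk}_C(x)<\infty$.

By induction on α, a node of rank at least α in a well-founded tree still has rank at least α in some subtree of cardinality at most |α| + ℵ₀. So T(C,x) has a subtree $T_0$ of cardinality at most λ and rank at least λ.

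By Lemma 2.2, X is a λ⁺-directed colimit of λ⁺-presentable objects. The tree $T_0$ involves at most λ morphisms from objects of $\mathcal A$, and at most λ equations between them. All of these lift to a single stage N of the colimit. The resulting lift $x':C_0\to N$ of x satisfies
$$\lambda\le\mathrm{rk}_C(x')\le\mathrm{rk}_C(x)<\infty.$$
By Lemma 5.2, N is not κ⁺-presentable for any κ with $\nu^{\aleph_0}\le\kappa<\lambda$. So N has size λ.

**Case 2: these ordinals are bounded.** Define the *colour* of a finite set s in a configuration to be its pattern together with the function $C\mapsto\mathrm{rk}_C(b_s)$, defined on the chains with $C_0=B_s$. By the case hypothesis, the possible colours form a set.

We use Morley's method [Mor]. Recursively choose colours $\gamma_0,\gamma_1,\dots$ so that, for each n, configurations contain arbitrarily large sets H in which every subset r with |r| ≤ n has colour $\gamma_{|r|}$. For n = 0 this is the pigeonhole principle. Given it for n, the Erdős–Rado theorem yields arbitrarily large such H whose (n+1)-element subsets also have constant colour. Since the colours form a set, one colour $\gamma_{n+1}$ occurs for arbitrarily large H.

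Call a finite set in a configuration *homogeneous* if each of its subsets r has colour $\gamma_{|r|}$. Homogeneous sets of every finite cardinality exist. So the underlying patterns are coherent and define a functor E. By Lemma 5.1, it suffices to show that E is separating.

Suppose $e_\xi=e_\eta$ in E(L), with ξ < η. Since A is ℵ₁-presentable, we may assume that L is at most countable. Write L as the union of finite sets
$$\{\xi,\eta\}=s_0\subseteq s_1\subseteq\cdots.$$
These inclusions give a chain C with $C_n=E_{|s_n|}$ and colimit E(L). Let $\alpha_n$ be the value that the colour $\gamma_{|s_n|}$ assigns to the chain $C^{(n)}$.

Take a homogeneous pair p = {ξ′,η′}. The two composites $A\to E_1\rightrightarrows E_2=C_0$ are equalized by $C_0\to E(L)$. Their composites with $b_p$ are the distinct morphisms $a_{\xi'}$ and $a_{\eta'}$. So $b_p$ does not factor through the colimit of C, and $\alpha_0=\mathrm{rk}_C(b_p)<\infty$.

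Given n, take a homogeneous set s of cardinality $|s_{n+1}|$. Let r ⊆ s occupy the same positions as $s_n$ does in $s_{n+1}$. Then
$$b_sc_n=b_r,\qquad \alpha_n=\mathrm{rk}_{C^{(n)}}(b_r),\qquad \alpha_{n+1}=\mathrm{rk}_{C^{(n+1)}}(b_s).$$
By (R2), $\alpha_n<\infty$ implies $\alpha_{n+1}<\alpha_n$. This gives an infinite descending sequence of ordinals, a contradiction. ∎

## 6. Proof of Theorem E

Let M have size λ > θ. By Lemma 2.2, M is a retract of the colimit N of a directed diagram $D:J\to\mathcal A$ with |J| ≤ λ. Let e : N → N be the corresponding idempotent. Then
$$M\cong\operatorname{colim}(N\xrightarrow{e}N\xrightarrow{e}\cdots).$$

For directed S ⊆ J, put $N_S=\operatorname{colim}D|S$. The object N is the θ⁺-directed colimit of the $N_S$ with |S| ≤ θ. We can therefore choose:

* for each j ∈ J, a directed set $S_j$ of cardinality at most θ and a lift $g_j:D_j\to N_{S_j}$ of $ed_j$;
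* for each j ≤ k, a directed set $S_{jk}\supseteq S_j\cup S_k$ of cardinality at most θ such that $g_j$ and $g_kd_{jk}$ become equal in $N_{S_{jk}}$;
* an upper bound for each pair of elements of J.

Call a nonempty S ⊆ J *closed* if it contains the chosen upper bounds of its pairs and includes $S_{jk}$ whenever j ≤ k are in S. A closed S is directed and includes $S_j$ for each j ∈ S. The $g_j$ with j ∈ S then give a cocone into $N_S$, and so induce $e_S:N_S\to N_S$. These endomorphisms are natural in S, and $e_J=e$. Put
$$M_S=\operatorname{colim}(N_S\xrightarrow{e_S}N_S\xrightarrow{e_S}\cdots).$$
The object $M_S$ is (|S| + θ)⁺-presentable. Since colimits commute with colimits, $S\mapsto M_S$ takes directed unions of closed sets to colimits.

Enumerate J as $\{j_\beta:\beta<\lambda\}$. Let S(α) be the least closed set containing $j_0$ and all $j_\beta$ with β < α. These sets form a continuous increasing chain with union J, and |S(α)| ≤ |α| + θ < λ. So $(M_{S(\alpha)})_{\alpha<\lambda}$ is a smooth chain of objects smaller than λ, with colimit $M_J\cong M$. Restrict it to a closed unbounded subset of λ of order type cf λ. ∎

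## 7. What remains open

Theorem A does not treat singular cardinals that are not θ-closed. Under ESCH there are only boundedly many of these.

In particular, I have not decided in ZFC whether *every* large accessible category with directed colimits is LS-accessible. By Theorems A and D, a θ-accessible counterexample could not be ℵ₁-accessible, and the sizes it omits above θ would all be singular. Its existence would imply that the Ramsey cardinals are bounded and that $\kappa^{<\theta}\ge\kappa^{+\omega}$ for a proper class of κ.

## References

Numbered results from [BR], [LRV1] and [LRV2] refer to the arXiv versions.

* [AR] J. Adámek and J. Rosický, *Locally Presentable and Accessible Categories*, Cambridge University Press, 1994.
* [BGLRV] W. Boney, R. Grossberg, M. Lieberman, J. Rosický and S. Vasey, μ-Abstract elementary classes and other generalizations, *J. Pure Appl. Algebra* 220 (2016), 3048–3066.
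* [BR] T. Beke and J. Rosický, Abstract elementary classes and accessible categories, *Ann. Pure Appl. Logic* 163 (2012), 2008–2017. arXiv:1005.2910.
* [E] C. Espíndola, A proof of Shelah's eventual categoricity conjecture and an extension to accessible categories with directed colimits, preprint, arXiv:1906.09169.
* [FW] M. Foreman and W. H. Woodin, The generalized continuum hypothesis can fail everywhere, *Ann. of Math.* 133 (1991), 1–35.
* [J] T. Jech, *Set Theory*, 3rd edition, Springer, 2003.
* [LR] M. Lieberman and J. Rosický, Classification theory for accessible categories, *J. Symb. Log.* 81 (2016), 151–165.
* [LRV1] M. Lieberman, J. Rosický and S. Vasey, Internal sizes in μ-abstract elementary classes, *J. Pure Appl. Algebra* 223 (2019), 4560–4582. arXiv:1708.06782.
* [LRV2] M. Lieberman, J. Rosický and S. Vasey, Sizes and filtrations in accessible categories, *Israel J. Math.* 238 (2020). arXiv:1902.06777.
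* [Mor] M. Morley, Omitting classes of elements, in *The Theory of Models*, North-Holland, 1965, 265–273.
* [Mos] Y. N. Moschovakis, *Descriptive Set Theory*, 2nd edition, American Mathematical Society, 2009.
* [MP] M. Makkai and R. Paré, *Accessible Categories: The Foundations of Categorical Model Theory*, Contemp. Math. 104, American Mathematical Society, 1989.
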